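\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ad}{ad}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\bc}{\mathbb{C}}
\newcommand{\bz}{\mathbb{Z}}
\newcommand{\bd}{\mathbb{D}}
\newcommand{\CB}{\mathcal{B}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\CK}{\mathcal{K}}
\newcommand{\sH}{\mathscr{H}}
\newcommand{\dmu}{d_{\vec{\mu}}}

\begin{document}

\title[Cohomology vanishing for twisted affine Lie algebras]
{A short proof of cohomology vanishing for the positive part of twisted affine Lie algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Teleman's vanishing theorem for Lie algebra cohomology is one of the ingredients of the
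Verlinde formula. Hong and Kumar extended it to the positive part of a twisted affine Lie
algebra, with coefficients in an integrable highest weight module tensored with evaluation
modules. We give a short proof of their theorem, uniform in the Lie algebra and the
automorphism. It rests on a Nakano inequality whose curvature term is an integral against
the Green function of the disc. The same inequality covers triality and all weights of the
given level.
\end{abstract}

\maketitle

\section{Introduction}

All vector spaces and Lie algebras are over $\bc$. Factorization reduces the Verlinde
formula for the dimension of conformal blocks to the case of $\mathbb{P}^1$. There,
Teleman \cite{Te1} proved a vanishing theorem for Lie algebra cohomology which turns the
dimension into an Euler characteristic, and so determines the fusion rules of every simple
Lie algebra.

Conformal blocks can be twisted by a finite group acting on the curve and on the Lie
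algebra, see \cite{HK1}. Their dimension was computed by tensor categorical methods in
\cite{DM}, and in \cite{HK2} subject to a conjectural twisted form of Teleman's theorem.
Hong and Kumar \cite{HK3} then proved such a theorem for a restricted range of weights.
More recently, Balaji and Pandey \cite{BP} deduced vanishing theorems on moduli stacks of
parahoric torsors from Teleman's Borel--Weil--Bott theorem, which itself relies on
\cite{Te1}.

Let $\fg$ be a simple Lie algebra with dual Coxeter number $\check h$, and let $\sigma$ be
an automorphism of $\fg$ of order $m$. Let $\sH_c(\lambda)$ be an integrable highest weight
module of level $c$ of the twisted affine Lie algebra $\hat L(\fg,\sigma)$, and let
$\hat\sH_c(\lambda)$ be the direct product of its energy eigenspaces. Take points
$z_0=0,z_1,\dots,z_s$ in the open unit disc $\bd$, a dominant integral weight $\mu_0$ of
$\fg^\sigma$, and dominant integral weights $\mu_1,\dots,\mu_s$ of $\fg$. The Lie algebra
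$L^+(\fg,\sigma)=(t\fg[t])^\sigma$ acts by evaluation on
$V(\vec\mu)_{\vec z}=V(\mu_0)_{z_0}\otimes\dots\otimes V(\mu_s)_{z_s}$. Our aim is a short
proof of the following result (Theorem \ref{main}), where $\dmu$ is defined in
\eqref{dmu}.

\vskip1ex
\noindent{\bf Theorem.} {\it Assume that $\fg^\sigma$ is semisimple and that
$\dmu<\frac{c+2\check h}{m}$. If $z_0,\dots,z_s$ are sufficiently far apart in the
hyperbolic metric, then
\[
H^q\bigl(L^+(\fg,\sigma),\hat\sH_c(\lambda)\otimes V(\vec\mu)_{\vec z}\bigr)^{\fg^\sigma}=0
\quad\text{for all } q\ge1 .
\]}

The main theorem of \cite{HK3} is the case where $\sigma$ is special and
$(\fg,m)\ne(D_4,3)$. The proof there expands two Laplacians term by term, verifies a
Casimir identity type by type, computes the M\"obius conjugates of an operator on power
series, and quotes two analytic results, \cite[Propositions 2.5.5 and 3.3.1]{Te1}. We use
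none of these, and no other result of \cite{HK3} or \cite{Te1}. The Laplacian is computed in
Section \ref{sect_lap} by expanding a single inner product, with the help of the Jacobi
identity. The Casimir identity follows from a periodicity (Lemma \ref{lem_per}). Green's
formula writes the contribution of $z_i$ as an integral concentrated near $z_i$, so the
estimate for distant points comes down to the disjointness of some discs
(Proposition \ref{prop_pos}). Beyond basic Kac--Moody theory, the only result quoted for the
Theorem is the classical formula for the Laplacian without evaluation modules
(Theorem \ref{kostant}). It serves only to bound the high energy part of a cocycle.

The general plan is Teleman's (see \cite{Te2} for a summary): use the K\"ahler metric of the
loop group, show that the curvature term in Nakano's identity is positive, and find square
summable representatives of cohomology classes. The curvature form of the identity is also
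his, cf.\ \cite[\S3]{FGT}. Section \ref{sect_lap} is the Bochner--Kodaira calculation of
K\"ahler geometry, arranged so that the curvature terms are finite sums. The connection used
in it is the Levi-Civita connection of the based loop group, whose Ricci curvature was found
by Freed \cite{Fr}. The statements of Lemmas \ref{lem_per} and \ref{lem_eig} have
counterparts in \cite{HK3}, and the projection argument in Proposition \ref{prop_formal} is
standard in $L^2$-theory \cite{Ho}.

Using the rotational symmetry of the integral gains a factor $m$. Together with the Sugawara
construction, this gives the following complement (Theorem \ref{sharp}; see also
Corollary \ref{cor_hom}). For weights of level $c$ it removes the constraint under which
\cite{HK3} verifies \cite[Conjecture 5.6]{HK2}.

\vskip1ex
\noindent{\bf Theorem.} {\it Assume that $\fg^\sigma$ is semisimple. The same vanishing holds
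for all $\mu_0\in D_{c,\sigma^{-1}}$ and $\mu_1,\dots,\mu_s\in D_c$, and for all
$z_1,\dots,z_s\in\bc^\times$ with distinct $m$-th powers.}

\section{Preliminaries}

\subsection{Twisted affine Lie algebras}
Normalize the invariant form $\langle\,,\rangle$ on $\fg$ by $\langle\theta,\theta\rangle=2$,
where $\theta$ is the highest root. The Casimir operator then acts on $\fg$ by $2\check h$.
We give $\fg^\sigma$ the restricted form, and write $\rho$ and $\rho_\sigma$ for the half
sums of the positive roots of $\fg$ and $\fg^\sigma$.

{\it We assume throughout that $\fg^\sigma$ is semisimple.} The special automorphisms of
\cite{HK3} are the diagram automorphisms and two automorphisms of order $4$ of $A_{2n}$ with
fixed algebra $C_n$. For all of them $\fg^\sigma$ is simple \cite[Chapter 8]{Ka}.

Put $\epsilon=e^{2\pi\sqrt{-1}/m}$. For $n\in\bz$, let $\fg_n$ be the $\epsilon^n$-eigenspace
of $\sigma$. The twisted loop algebra is
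\[
L=\bigoplus_{n\in\bz}\fg_nt^n=L^-\oplus\fg^\sigma\oplus L^+,
\qquad L^\pm=L^\pm(\fg,\sigma)=\bigoplus_{\pm n>0}\fg_nt^n,
\]
and we decompose $x\in L$ accordingly as $x_-+x_0+x_+$. The affine algebra
$\hat L(\fg,\sigma)=L\oplus\bc C$ is the central extension with cocycle
$(xt^p,yt^n)\mapsto\frac pm\delta_{p,-n}\langle x,y\rangle$. Brackets of elements of $L$ are
always taken in $L$, without the central term.

Fix a level $c>0$. Let $D_{c,\sigma}$ be the set of highest weights of $\fg^\sigma$ that
label the integrable highest weight modules on which $C$ acts by $c$. For trivial $\sigma$
this is the set $D_c$ of dominant integral $\mu$ with $\langle\mu,\theta\rangle\le c$. Fix
$\lambda\in D_{c,\sigma}$ and put $\sH=\sH_c(\lambda)$. It is graded by the energy $n\ge0$,
with finite dimensional pieces, and $xt^p$ lowers the energy by $p$.

Write $V=V(\vec\mu)_{\vec z}$. Let $y^{(i)}$ be the action of $y\in\fg$ on the factor
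$V(\mu_i)$; for $i=0$ this means the action of the $\fg^\sigma$-component of $y$. Thus
$x\in L^+$ acts on $V$ by $\sum_ix(z_i)^{(i)}$. Set
\begin{equation}\label{dmu}
\dmu=\max\bigl\{\langle\mu_0+2\rho_\sigma,\gamma\rangle,\ \langle\mu_i+2\rho,\theta\rangle\bigr\},
\end{equation}
where $1\le i\le s$ and $\gamma$ runs over the $\fg^\sigma$-weights of $\fg$. It is enough to
let $\gamma$ run over the maximal weights of the $\fg_n$, so this is the number used in
\cite{HK3}.

\subsection{Hermitian forms}
Hermitian forms are linear in the first variable. Choose a compact form of $\fg$ stable
under $\sigma$, and let $x\mapsto x^*$ be the antilinear anti-involution equal to $-1$ on it.
Then $\fg_n^*=\fg_{-n}$, and $(x,y)=\langle x,y^*\rangle$ is positive definite. Choose an
orthonormal basis $\CB_n$ of $\fg_n$ depending only on $n$ modulo $m$. Then
$\CB=\CB_1\cup\dots\cup\CB_m$ is an orthonormal basis of $\fg$. Put $(xt^n)^*=x^*t^{-n}$. The
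modules $V(\mu_i)$ and $\sH$ carry positive definite Hermitian forms for which $x^*$ is the
adjoint of $x$ \cite[Theorem 11.7]{Ka}.

We use two metrics on $L^+$. For the {\it standard metric} $|\cdot|$, the $et^n$ with
$e\in\CB_n$, $n\ge1$, are orthonormal. The {\it Dirichlet metric} $\|\cdot\|$ is
\[
(a,b)=\frac1\pi\int_\bd\bigl(a'(w),b'(w)\bigr)\,dA(w),
\]
with orthonormal basis $\hat\CB=\{et^n/\sqrt n\}$. Let $(L^+)^\vee$ be the graded dual of
$L^+$, with $(\fg_nt^n)^*$ placed in energy $n$. Both metrics pass to
$\wedge^\bullet(L^+)^\vee\otimes\sH$, and there $\|\cdot\|\le|\cdot|$.

The following theorem is due to Kostant \cite{Ko} in finite dimension, and was extended by
Garland \cite{Ga} and by Kumar \cite[\S3.4]{Ku}.

\begin{theorem}\label{kostant}
Let $d_0$ be the Lie algebra differential of $\wedge^\bullet(L^+)^\vee\otimes\sH$, and let
$d_0^\dagger$ be its adjoint for the standard metric. On the $\fg^\sigma$-isotypic component
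of highest weight $\nu$ and energy $n$, the operator $d_0d_0^\dagger+d_0^\dagger d_0$ is the
scalar
\[
\frac{c+\check h}{m}\,n+\frac12\bigl(|\lambda+\rho_\sigma|^2-|\nu+\rho_\sigma|^2\bigr).
\]
\end{theorem}

In \cite{Ku} this is stated for a parabolic subalgebra of a symmetrizable Kac--Moody algebra.
We take the one with nilradical $L^+$, cf.\ \cite[Chapter 8]{Ka}. The invariant form
identifies $(L^+)^\vee$ with $L^-$, and $d_0^\dagger$ with the homology differential of $L^-$
up to sign.

\section{The vanishing theorem}

\subsection{Two lemmas on Casimir operators}
For $k\in\bz$ put $Q_k=\sum_{e\in\CB_k}\ad e\,\ad e^*$. This is a nonnegative self-adjoint
operator on each $\fg_p$, and $Q_1+\dots+Q_m=2\check h$.

\begin{lemma}\label{lem_per}
For $p\ge1$ we have $Q_1+\dots+Q_p=2\check hp/m$ on $\fg_p$.
\end{lemma}

\begin{proof}
We have $Q_k-Q_{-k}=\ad\sum_{e\in\CB_k}[e,e^*]$. The last sum is central in $\fg^\sigma$, hence
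zero. For $x\in\fg_p$,
\[
(Q_kx,x)=\sum_{e\in\CB_k,\ e'\in\CB_{p-k}}\bigl|(x,[e,e'])\bigr|^2 ,
\]
so $Q_k=Q_{p-k}$ on $\fg_p$. Thus $Q_{k+p}=Q_{-k}=Q_k$ on $\fg_p$, and the sequence $Q_k$ has
both periods $p$ and $m$ there. Summing over $1\le k\le pm$ gives
$m(Q_1+\dots+Q_p)=2\check hp$.
\end{proof}

\begin{lemma}\label{lem_eig}
Let $\fs$ be $\fg$ or $\fg^\sigma$, with half sum of positive roots $\rho_\fs$, and let $U$ be
a finite dimensional $\fs$-module. Put $\Omega=\sum e\otimes e^*$, summed over an orthonormal
basis of $\fs$. Then every eigenvalue of $\Omega$ on $U\otimes V(\mu)$ is at least the minimum
of $\langle\mu+2\rho_\fs,\gamma\rangle$ over the weights $\gamma$ of $U$.
\end{lemma}

\begin{proof}
We may assume that $U$ is irreducible, with lowest weight $\gamma$. The tensor product of a
lowest weight vector of $U$ and a highest weight vector of $V(\mu)$ generates
$U\otimes V(\mu)$. So $\mu+\gamma$ is a weight of each component $V(\nu)$, which implies
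$|\nu+\rho_\fs|\ge|\mu+\gamma+\rho_\fs|$. Comparing Casimir operators, on $V(\nu)$ we get
\[
2\Omega=|\nu+\rho_\fs|^2-|\mu+\rho_\fs|^2-\langle\gamma-2\rho_\fs,\gamma\rangle
\ge2\langle\mu+2\rho_\fs,\gamma\rangle.\qedhere
\]
\end{proof}

\subsection{The cochain complex and Nakano's inequality}
Put $\CK^q=\wedge^q(L^+)^\vee\otimes\sH\otimes V$, with $V$ in energy zero. Let
$\CC=\bigoplus_{n\ge0}\CC_n$ be the space of $\fg^\sigma$-invariants in $\CK$, graded by energy.
Each $\CC_n$ is finite dimensional. Let $\bar\CC$ be the completion of $\CC$ for the Dirichlet
metric, so that
\[
\CC\subset\bar\CC\subset\hat\CC:=\prod_n\CC_n .
\]
The standard complex $\Hom(\wedge^\bullet L^+,\hat\sH\otimes V)$ is the product of the energy
pieces of $\CK$. It is the direct sum of $\hat\CC$ and a subcomplex on which the Casimir
operator of $\fg^\sigma$ is invertible. Hence
\begin{equation}\label{inv}
H^q(L^+,\hat\sH\otimes V)^{\fg^\sigma}=H^q(\hat\CC,d).
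\end{equation}
The differential is $d=d_0+B$, where $d_0$ preserves the energy and
\[
B=\sum_{n\ge1}\sum_{e\in\CB_n}(et^n)^\vee\wedge\sum_{i=1}^s z_i^n\,e^{(i)}
\]
raises it. Here $(et^n)^\vee$ is the dual basis. Wedging with it has norm at most $1$, and
$|z_i|<1$. So {\it $B$ is bounded for both metrics}. Unless stated otherwise, inner products
and adjoints refer to the Dirichlet metric. The adjoint $d^*=d_0^*+B^*$ preserves $\CC$.

For $\omega\in\CK$ and $u\in L^+$, write $\omega_u=\iota_u\omega$ for the contraction. To
$\omega\in\CC^q$ we attach the polynomial in $\bar w$
\begin{equation}\label{deff}
f(w)=\sum_{a\in\hat\CB}a'(w)^*\otimes\omega_a\ \in\ \fg\otimes\CK^{q-1}.
\end{equation}
Since $\hat\CB$ is orthonormal,
$\frac1\pi\int_\bd\|f\|^2\,dA=\sum_a\|\omega_a\|^2=q\|\omega\|^2$. For $0\le i\le s$ define
\[
\Omega_i=\sum_{e\in\CB}\ad e\otimes(e^*)^{(i)},\qquad
\phi_i(w)=\frac{w-z_i}{1-\bar z_iw},\qquad g_i=\log|\phi_i|^{-2}.
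\]
Thus $g_i\ge0$ is the Green function of $\bd$ with pole at $z_i$, and $\Omega_i$ is a
self-adjoint operator on $\fg\otimes\CK$. The weights of $\fg$ are stable under
$\gamma\mapsto-\gamma$, so Lemma \ref{lem_eig} gives
\begin{equation}\label{omega}
\Omega_i\ge-\dmu\qquad(0\le i\le s).
\end{equation}

\begin{theorem}[Nakano inequality]\label{nakano}
For $q\ge1$ and $\omega\in\CC^q$,
\[
\|d\omega\|^2+\|d^*\omega\|^2\ \ge\ \frac1\pi\int_\bd
\Bigl(\frac{c+2\check h}{m}\,\|f\|^2+\sum_{i=0}^sg_i\,(\Omega_if,f)\Bigr)dA .
\]
\end{theorem}

We prove this in Section \ref{sect_lap}.

\subsection{Positivity of the Laplacian}
Fix $0<r<1$. The set $U_i=\{|\phi_i|<r\}$ is the hyperbolic disc with centre $z_i$ and radius
$\log\frac{1+r}{1-r}$. Let $h_i=\log(r^2/|\phi_i|^2)$ on $U_i$, and $h_i=0$ elsewhere. Then
\begin{equation}\label{split}
0\le g_i-h_i\le\log r^{-2}.
\end{equation}

\begin{lemma}\label{lem_disc}
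For $f$ as in \eqref{deff}, we have $\int_\bd h_i\|f\|^2\,dA\le\int_{U_i}\|f\|^2\,dA$.
\end{lemma}

\begin{proof}
Substitute $w=w(\zeta)=\phi_i^{-1}(r\zeta)$ with $\zeta\in\bd$, and expand
$f(w(\zeta))\overline{w'(\zeta)}=\sum_{p\ge1}F_p\bar\zeta^{\,p-1}$. In polar coordinates, the
two sides are $\pi\sum\|F_p\|^2/p^2$ and $\pi\sum\|F_p\|^2/p$.
\end{proof}

\begin{proposition}\label{prop_pos}
Suppose that $U_0,\dots,U_s$ are pairwise disjoint, and put
\[
\delta=\frac{c+2\check h}{m}-\dmu\bigl(1+(s+1)\log r^{-2}\bigr).
\]
Then $\|d\omega\|^2+\|d^*\omega\|^2\ge q\delta\|\omega\|^2$ for all $q\ge1$ and
$\omega\in\CC^q$.
\end{proposition}

\begin{proof}
By \eqref{split}, Lemma \ref{lem_disc} and disjointness,
\[
\sum_i\int_\bd g_i\|f\|^2\,dA\le\bigl(1+(s+1)\log r^{-2}\bigr)\int_\bd\|f\|^2\,dA .
\]
Combine this with \eqref{omega} and Theorem \ref{nakano}.
\end{proof}

\subsection{From positivity to vanishing}

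\begin{proposition}\label{prop_formal}
Let $q\ge1$ and $\delta>0$. If $\|d\omega\|^2+\|d^*\omega\|^2\ge\delta\|\omega\|^2$ for all
$\omega\in\CC^q$, then $H^q(\hat\CC,d)=0$.
\end{proposition}

\begin{proof}
Let $P_N$ be the projection onto energies $\le N$, and let
$\omega=\sum_n\omega^n\in\hat\CC^q$ be a cocycle, with $\omega^n\in\CC_n$.

{\it Step 1: we may assume that $\omega\in\bar\CC$.} For $n=0,1,2,\dots$ in turn, subtract from
$\omega$ an element $d\eta^n$ with $\eta^n\in\CC_n^{q-1}$, chosen to make
$d_0^\dagger\omega^n=0$. This does not affect lower energies, and altogether it changes
$\omega$ by a coboundary in $\hat\CC$. Only the finitely many $\nu$ occurring in $V^*$
contribute to $\CC$. So Theorem \ref{kostant} gives constants $\alpha>0$ and $\alpha'$ with
$|d_0\omega^n|^2\ge(\alpha n-\alpha')|\omega^n|^2$. The equation $d\omega=0$ gives
$d_0P_N\omega=-P_NBP_N\omega$. Therefore
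\[
\sum_{n\le N}\bigl(\alpha n-\alpha'-|B|^2\bigr)|\omega^n|^2\le0\quad\text{for every }N .
\]
All but finitely many of the coefficients exceed $1$, so
$\sum\|\omega^n\|^2\le\sum|\omega^n|^2<\infty$.

{\it Step 2: $\omega$ is orthogonal to every $\varphi\in\CC^q$ with $d^*\varphi=0$.} The
cocycles in $\bar\CC^q$ form a closed subspace $Z$, which contains $\omega$ and $d\CC^{q-1}$.
Let $\psi$ be the orthogonal projection of $\varphi$ to $Z$. Then $d\psi=0$, and
$(\psi,d\eta)=(\varphi,d\eta)=0$ for all $\eta\in\CC^{q-1}$. In other words,
$d_0\psi=-B\psi$ and $d_0^*\psi=-B^*\psi$ in each energy. Hence
\[
dP_N\psi=(BP_N-P_NB)\psi,\qquad d^*P_N\psi=(B^*P_N-P_NB^*)\psi .
\]
As $B$ is bounded, both tend to zero when $N\to\infty$. The hypothesis, applied to $P_N\psi$,
gives $\psi=0$. Thus $\varphi\perp Z$.

By Step 2, $d^*\varphi\mapsto(\omega,\varphi)$ is a well defined antilinear form on
$d^*\CC^q$. Extend it to $\CC^{q-1}$. The extension is the pairing with some
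$\eta\in\hat\CC^{q-1}$, and then $d\eta=\omega$.
\end{proof}

We can now prove the theorem of Hong and Kumar.

\begin{theorem}\label{main}
Suppose that $\dmu<\frac{c+2\check h}{m}$. Choose $r<1$ so close to $1$ that the number
$\delta$ of Proposition \ref{prop_pos} is positive. If the hyperbolic distances between
$z_0=0,z_1,\dots,z_s$ are at least $2\log\frac{1+r}{1-r}$, then
\[
H^q\bigl(L^+(\fg,\sigma),\hat\sH_c(\lambda)\otimes V(\vec\mu)_{\vec z}\bigr)^{\fg^\sigma}=0
\quad\text{for all } q\ge1 .
\]
\end{theorem}

\begin{proof}
The discs $U_i$ are disjoint. Apply Propositions \ref{prop_pos} and \ref{prop_formal}, and
\eqref{inv}.
\end{proof}

\subsection{Arbitrary points and all weights of level $c$}
This subsection is not needed for Theorem \ref{main}. Let $X$ be the variety of
$(z_1,\dots,z_s)\in(\bc^\times)^s$ with distinct $m$-th powers. The next lemma is the usual
Knizhnik--Zamolodchikov argument. For trivial $\sigma$, the restriction on the points was
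removed in \cite{Te1}.

\begin{lemma}\label{lem_const}
For any $\vec\mu$ and $q$, the dimension of $H^q(\hat\CC,d)$ is constant on $X$.
\end{lemma}

\begin{proof}
Put $R=\bc[X]$, and let $\sH^\vee$ be the graded dual of $\sH$. Give
$E=[\wedge^\bullet L^+\otimes\sH^\vee\otimes V^*]^{\fg^\sigma}\otimes R$ the homology
differential, with the $z_i$ as variables. The dual of each fibre of $E$ is the corresponding
$\hat\CC$. By Theorem \ref{kostant}, $(\CC_n,d_0)$ is exact for large $n$. So $E$ has the same
homology as its subcomplex of energy $\le N$ for large $N$, and $H_q(E)$ is a finitely
generated $R$-module.

For $0\le j<s$, the derivation $\xi_j=t^{jm+1}\partial_t$ acts on $L$. The twisted Sugawara
construction \cite{KW} gives a homogeneous operator $S_j$ on $\sH$ with $[S_j,x]=\xi_j(x)$
for all $x\in L$. Let $\xi_j$ act on $\sH^\vee$ through $S_j$, and on $R$ by
$\sum_iz_i^{jm+1}\partial_{z_i}$. The resulting operator on $E$ commutes with the
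differential and satisfies the Leibniz rule. By the Vandermonde determinant, these $s$ vector
fields form a basis of the derivations of $R$. Thus each $H_q(E)$ has a connection, and is
therefore projective. Hence taking homology commutes with taking fibres, and the lemma follows
since $X$ is connected.
\end{proof}

\begin{theorem}\label{sharp}
Let $\mu_0\in D_{c,\sigma^{-1}}$ and $\mu_1,\dots,\mu_s\in D_c$. Then the vanishing in
Theorem \ref{main} holds for every $(z_1,\dots,z_s)\in X$.
\end{theorem}

\begin{proof}
Let $\beta$ be the largest of the numbers $\frac1m\langle\mu_i+2\rho,\theta\rangle$ for
$1\le i\le s$, and $\frac1p\langle\mu_0+2\rho_\sigma,\gamma\rangle$ for $1\le p\le m$ and
$\gamma$ a weight of $\fg_p$. We claim that $\beta<\frac{c+2\check h}{m}$.

For $i\ge1$ we have $\langle\mu_i+2\rho,\theta\rangle\le c+2\check h-2$. Let $x\in\fg_p$ be a
unit vector of weight $\gamma$, and let $v$ be a unit highest weight vector of the
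$\hat L(\fg,\sigma^{-1})$-module $\sH_c(\mu_0)$. Then
$0\le\|xt^{-p}v\|^2=pc/m-\langle\mu_0,\gamma\rangle$. Next, the Casimir operator $Q_0$ of
$\fg^\sigma$ equals $Q_p$ on $\fg_p$, so it is at most $2\check hp/m$ there by
Lemma \ref{lem_per}. If $\gamma$ occurs in a component of $\fg_p$ with highest weight $\nu\ne0$,
then
\[
\langle2\rho_\sigma,\gamma\rangle\le\langle2\rho_\sigma,\nu\rangle
<\langle\nu+2\rho_\sigma,\nu\rangle\le2\check hp/m .
\]
Otherwise $\gamma=0$. This proves the claim.

Choose $r$ with $\delta:=\frac{c+2\check h}{m}-\beta-(s+1)\dmu\log r^{-2}>0$. By
Lemma \ref{lem_const}, we may place the points in $\bd$ so that $U_0$ and the discs
$\epsilon^jU_i$ ($1\le i\le s$, $0\le j<m$) are pairwise disjoint. Write
$f=\sum_{p\ge1}f_p\bar w^{p-1}$, where $f_p\in\fg_{-p}\otimes\CK$. The eigenspaces of $\sigma$
are orthogonal, so $\|f(\epsilon w)\|=\|f(w)\|$. For $i\ge1$, Lemmas \ref{lem_eig} and
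\ref{lem_disc} give
\[
\int_\bd h_i(\Omega_if,f)\,dA\ge-m\beta\int_{U_i}\|f\|^2\,dA
=-\beta\sum_{j=0}^{m-1}\int_{\epsilon^jU_i}\|f\|^2\,dA .
\]
By Lemma \ref{lem_eig}, $\Omega_0\ge-p\beta$ on $\fg_{-p}\otimes\CK$ for all $p\ge1$, so
\[
\int_\bd h_0(\Omega_0f,f)\,dA=\pi\sum_p\frac{r^{2p}}{p^2}(\Omega_0f_p,f_p)
\ge-\beta\int_{U_0}\|f\|^2\,dA .
\]
With \eqref{omega}, \eqref{split} and Theorem \ref{nakano}, we get
$\|d\omega\|^2+\|d^*\omega\|^2\ge q\delta\|\omega\|^2$. Now apply
Proposition \ref{prop_formal}.
\end{proof}

\begin{corollary}\label{cor_hom}
Under the hypotheses of Theorem \ref{main} or of Theorem \ref{sharp},
\[
H_q\bigl(L^-(\fg,\sigma^{-1}),\sH_c(\lambda^*)\otimes V(\vec\mu^*)_{\vec z^{-1}}\bigr)^{\fg^\sigma}=0
\quad\text{for all } q\ge1 .
\]
Here a star denotes the highest weight of the dual module, and
$\vec z^{-1}=(\infty,z_1^{-1},\dots,z_s^{-1})$.
\end{corollary}

\begin{proof}
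The substitution $t\mapsto t^{-1}$, $C\mapsto-C$ identifies $L^+$ with
$L^-(\fg,\sigma^{-1})$, and $\sH^\vee\otimes V^*$ with the coefficient module above. So the
dual of this homology group is $H^q(\hat\CC,d)$.
\end{proof}

\section{Computation of the Laplacian}\label{sect_lap}

In this section we prove Theorem \ref{nakano}. Sums over $a$, $b$ and $u$ run over $\hat\CB$.

\subsection{A connection}
For $x\in L$, define an operator $A_x$ on $L^+$, linear in $x$, by
\[
(A_xu)'=[x,u']\quad\text{if }x\in\fg^\sigma\oplus L^+,\qquad
A_xu=[x,u]_+\quad\text{if }x\in L^-\oplus\fg^\sigma .
\]
The two formulas agree on $\fg^\sigma$. The first says that
$A_{xt^j}(yt^k)=\frac{k}{j+k}[x,y]t^{j+k}$ for $j\ge0$. It follows at once that
\begin{equation}\label{torsion}
A_x^*=A_{x^*},\qquad A_xu-A_u(x_+)=[x,u]_+\qquad(x\in L,\ u\in L^+).
\end{equation}

\begin{lemma}\label{lem_sym}
For $a,b\in L^+$ put $R(a,b)=[A_a,A_{b^*}]-A_{[a,b^*]}$. Then $R(a,b)u=R(u,b)a$ for all
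$u\in L^+$.
\end{lemma}

\begin{proof}
We have $R(a,b)u=A_a[b^*,u]_+-[b^*,A_au]_++A_{[b^*,a]}u$. Using \eqref{torsion} three times,
\[
R(a,b)u-R(u,b)a=\bigl([[b^*,a],u]-[[b^*,u],a]-[b^*,[a,u]]\bigr)_+ ,
\]
which is zero by the Jacobi identity.
\end{proof}

For $x\in L$, let $\tilde x$ be the harmonic extension of $x$ from the unit circle to $\bd$.
It is obtained by replacing $t^n$ by $w^n$ and $t^{-n}$ by $\bar w^n$, for $n\ge0$. Define an
operator on $\sH\otimes V$ by
\[
M_x=x\otimes1+\sum_{i=0}^s\tilde x(z_i)^{(i)} .
\]
Then $M_x^*=M_{x^*}$, and on $\fg^\sigma\oplus L^+$ this is the given action.

Let $\varepsilon_a=\iota_a^*$ be wedging with the basis vector dual to $a$, so that
$\iota_b\varepsilon_a+\varepsilon_a\iota_b=\delta_{ab}$. If $T$ is a finite sum of homogeneous
operators on $L^+$, its natural action on $\wedge^\bullet(L^+)^\vee$ is
$\tau(T)=-\sum_u\varepsilon_u\iota_{Tu}$. The map $\tau$ respects brackets and adjoints.
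Define operators on $\CK$ by
\[
\nabla_x=M_x+\tau(A_x)\qquad(x\in L).
\]
For $x\in\fg^\sigma$, this is the natural action of $x$. For $\omega\in\CK$ we have
\begin{equation}\label{rules}
\nabla_x^*=\nabla_{x^*},\qquad
\iota_b\nabla_x\omega=\nabla_x\omega_b-\omega_{A_xb},\qquad
d\omega=\sum_a\varepsilon_a\nabla_a\omega .
\end{equation}
The last equality is the usual formula for $d$, because $A_ab-A_ba=[a,b]$. Once the degree of
$a$ exceeds all energies present in $\omega$, we have
$\nabla_a\omega=\sum_ia(z_i)^{(i)}\omega$. Hence $\sum_a\|\nabla_a\omega\|<\infty$.

\subsection{Proof of Theorem \ref{nakano}}
Let $\omega\in\CC^q$. By \eqref{rules}, $d^*\omega=\sum_b\nabla_{b^*}\omega_b$, and
\begin{align}
\|d^*\omega\|^2&=\sum_{a,b}(\nabla_a\nabla_{b^*}\omega_b,\omega_a),\label{dstar}\\
\|d\omega\|^2&=\sum_a\|\nabla_a\omega\|^2-\sum_{a,b}
\bigl(\nabla_a\omega_b-\omega_{A_ab},\ \nabla_b\omega_a-\omega_{A_ba}\bigr).\label{dsq}
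\end{align}
Since $\omega_u=0$ for $u$ of large degree, all the double sums here and below are finite.

Let $S$ be a sesquilinear form on $L^+$ that vanishes when its second argument has large
degree. Since $A_b^*a=-[a,b^*]_+$, we have
$\sum_aS(a,A_ba)=-\sum_aS([a,b^*]_+,a)$. The four terms of the double sum in \eqref{dsq} are
therefore
\begin{align*}
\sum(\nabla_a\omega_b,\nabla_b\omega_a)&=\sum(\nabla_{b^*}\nabla_a\omega_b,\omega_a),\\
-\sum(\nabla_a\omega_b,\omega_{A_ba})&=\sum(\nabla_{[a,b^*]_+}\omega_b,\omega_a),\\
-\sum(\omega_{A_ab},\nabla_b\omega_a)&=\sum(\nabla_{[a,b^*]_-}\omega_b,\omega_a),\\
\sum(\omega_{A_ab},\omega_{A_ba})&=-\sum(\omega_{A_{[a,b^*]_+}b},\omega_a).
\end{align*}
The third line is the complex conjugate of the second, with $a$ and $b$ exchanged. As $\omega$
is invariant, \eqref{rules} gives $\nabla_x\omega_b=\omega_{A_xb}$ for $x\in\fg^\sigma$. Use
this with $x=[a,b^*]_0$ and add \eqref{dstar} and \eqref{dsq}. The result is Nakano's identity
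\begin{multline}\label{identity}
\|d\omega\|^2+\|d^*\omega\|^2=\sum_a\|\nabla_a\omega\|^2
+\sum_a(\omega_{\mathrm{Ric}(a)},\omega_a)\\
+\sum_{a,b}\bigl(\tau(R(a,b))\,\omega_b,\omega_a\bigr)
+\sum_{a,b}\bigl(\Theta(a,b)\,\omega_b,\omega_a\bigr),
\end{multline}
where
\[
\mathrm{Ric}(a)=\sum_bA_{[a,b^*]_0+[a,b^*]_+}b,\qquad
\Theta(a,b)=[M_a,M_{b^*}]-M_{[a,b^*]} .
\]
The first sum in \eqref{identity} is nonnegative. We evaluate the other three.

\vskip1ex
{\it The second sum.} For $x\in\fg_p$, only the $b=et^k/\sqrt k$ with $k\le p$ contribute to
$\mathrm{Ric}(xt^p)$. By Lemma \ref{lem_per},
\[
\mathrm{Ric}(xt^p)=\sum_{k=1}^p\sum_{e\in\CB_k}\frac1k\cdot\frac kp\,[[x,e^*],e]\,t^p
=\frac1p\sum_{k=1}^p(Q_kx)\,t^p=\frac{2\check h}{m}\,xt^p .
\]
So the second sum is $\frac{2\check h}{m}\sum_a\|\omega_a\|^2$.

\vskip1ex
{\it The third sum.} It equals
$-\sum_{a,b,u}(\iota_{R(a,b)u}\,\omega_b,\ \iota_u\iota_a\omega)$. The first entry is symmetric
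in $a$ and $u$ by Lemma \ref{lem_sym}, and the second is antisymmetric. So the third sum is
zero.

\vskip1ex
{\it The fourth sum.} The function $F(w)=[a(w),b(w)^*]$ has boundary values $[a,b^*]$. Let
$\tilde F$ be their harmonic extension. The central term on $\sH$ and the commutators on the
$V(\mu_i)$ give
\[
\Theta(a,b)=\frac cm\,\delta_{ab}+\sum_{i=0}^s\bigl(F(z_i)-\tilde F(z_i)\bigr)^{(i)} .
\]
Since $\partial_w\partial_{\bar w}F=[a'(w),b'(w)^*]$, Green's formula reads
\[
F(z_i)-\tilde F(z_i)=\frac1\pi\int_\bd g_i(w)\,[b'(w)^*,a'(w)]\,dA(w).
\]
By the invariance of $\langle\,,\rangle$, we have
$(\Omega_i(y\otimes v),x\otimes v')=([y,x^*]^{(i)}v,v')$ for $x,y\in\fg$ and $v,v'\in\CK$. Take
$y=b'(w)^*$, $x=a'(w)^*$, $v=\omega_b$, $v'=\omega_a$, and sum over $a$ and $b$. The fourth sum
becomes
\[
\frac cm\sum_a\|\omega_a\|^2+\frac1\pi\sum_{i=0}^s\int_\bd g_i\,(\Omega_if,f)\,dA .
\]
Since $\sum_a\|\omega_a\|^2=\frac1\pi\int_\bd\|f\|^2\,dA$, Theorem \ref{nakano} follows from
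\eqref{identity}. \qed

\end{document}
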